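\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}

\newcommand{\At}{\mathsf{At}}
\newcommand{\Atb}{\mathsf{At}_\bot}
\newcommand{\NE}{\mathsf{NE_B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\nm}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short completeness proof for\\ ecumenical base-extension semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barroso-Nascimento, Pereira and Pimentel proved that the ecumenical natural deduction system $\NE$ is sound and complete for a base-extension semantics in which every base must be consistent. Their argument rests on a normalization theorem for a simulation base. We give a short, self-contained proof in which no normalization, nor any substitute for it, is needed. Once a suitable set of formulas is put in bijection with the basic sentences, the calculus together with the premises of an underivable inference is itself a consistent base, and it refutes that inference. Classical formulas need no case of their own. The proof covers all finite sets of premises, and all infinite ones that leave enough atoms unused. We show by example that this proviso, which is tacit in the original proof, cannot be dropped.
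\end{abstract}

\section{Introduction}

\emph{How much proof theory does it take to show that a proof-theoretic semantics is complete?} In base-extension semantics, formulas are evaluated at \emph{bases}, which are systems of natural deduction rules for unanalysed sentences. Sandqvist~\cite{San} proved intuitionistic propositional logic complete for such a semantics by \emph{simulation}. Each relevant formula receives an atomic name, and a base is designed in which the names obey the rules of the formulas they stand for.

Barroso-Nascimento, Pereira and Pimentel~\cite{BPP} carried this method over to an ecumenical setting where, in the spirit of Prawitz~\cite{Pra}, classical and intuitionistic reasoning share one language. They let $\bot$ occur in bases, admit only bases that do not derive it, and explain classical formulas in terms of consistency. Their main theorem says that the system $\NE$ is sound and complete for the resulting \emph{strong ecumenical semantics}.

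The restriction to consistent bases creates an obligation: the simulation base must be consistent if it is to be used. Most of the completeness proof in~\cite{BPP} goes into meeting it, by a normalization theorem and an analysis of normal deductions. A separate consistency step is also present in the recent treatment of Prawitz's own system~\cite{BWP}. For Sandqvist's original semantics, where the obligation does not arise, Gheorghiu~\cite{Ghe} gives an alternative proof from a clausal theorem of Mints, and Gu, Pym, Ritter and Robinson~\cite{GPRR} analyse the simulation in terms of continuations.

We prove the theorem of~\cite{BPP} from the definitions, guided by the following observation:
\begin{quote}
\emph{The calculus, together with the premises of an underivable inference, is already a consistent base that refutes it.}
\end{quote}
Three things make the proof short. First, we start from $\Gamma\nvdash_{\NE}A$ and build $\Gamma$ into the base from the outset. Then $\Gamma\nvdash_{\NE}\bot$, and this is all the consistency we need. The normalization argument disappears, and so do the second base and the case distinction at the end of the original proof. Second, we make the naming a \emph{bijection} onto the basic sentences. The base is then a notational variant of a part of the calculus, with no list of rules to design and no unnamed atoms to handle. Third, a classical formula has both the rules and the validity condition of a conditional, so it shares the case of implication in every induction.

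Several ingredients are borrowed. The simulation method and the ideas behind Lemmas~\ref{lem:or} and~\ref{lem:sim} are Sandqvist's~\cite{San}, and Lemma~\ref{lem:atomic} adapts a lemma of his to consistent bases. The description of a simulation base as a set of renamed rule instances appears in~\cite{GPRR}. The equivalence of classical formulas with double negations is in~\cite{BPP}, where the last case of the completeness proof also reads an atomic deduction of $\bot$ back into the calculus. Contraposition with premises added as axioms is used for Jankov's logic in~\cite{BCP}. Our contribution is the arrangement that makes the remaining machinery unnecessary, together with the example of Proposition~\ref{prop:sharp}.

Section~\ref{sec:bes} fixes the terminology, and Section~\ref{sec:sem} recalls the semantics and proves two lemmas about it. Section~\ref{sec:nd} proves soundness and completeness and then discusses infinite sets of premises. We reason classically throughout.

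\section{Base-extension semantics}\label{sec:bes}

\subsection{Basic definitions}

Let $\At$ be a countably infinite set of atoms. The members of $\Atb=\At\cup\{\bot\}$ are the \emph{basic sentences}.

\begin{definition}[Bases]
An \emph{atomic rule} infers a basic sentence $p$ from deductions of basic sentences $p_1,\dots,p_n$, discharging a specified set $P_j\subseteq\Atb$ of assumptions in the $j$-th of them. When $n=0$ it is the \emph{axiom} $p$. For a set $S$ of atomic rules, $P\vdash_S p$ means that some deduction by the rules of $S$ has conclusion $p$ and all its open assumptions in $P$. A \emph{base} is a set $S$ of atomic rules with $\nvdash_S\bot$. An \emph{extension} of $S$ is a base $T\supseteq S$.
\end{definition}

Thus bases and extensions are consistent by definition. From now on $S$ and $T$ range over bases.

\subsection{Ecumenical language}

The formulas are $p^i$ and $p^c$ for $p\in\Atb$, and $(B\circ C)^i$ and $(B\circ C)^c$ for formulas $B,C$ and $\circ\in\{\wedge,\vee,\to\}$. So each formula comes in an intuitionistic version and a classical version, which we denote by $B^i$ and $B^c$. We write $B\circ C$ for $(B\circ C)^i$, $\bot$ for $\bot^i$, and $\neg B$ for $B\to\bot$. The formulas $p^i$ are \emph{simple}; all others, including $p^c$, are \emph{compound}.

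\begin{definition}[Conditionals and components]
A \emph{conditional} is either a formula $B\to C$, with \emph{antecedent} $B$ and \emph{consequent} $C$, or a formula $B^c$, with \emph{antecedent} $\neg B^i$ and \emph{consequent} $\bot$. The \emph{components} of a conditional are its antecedent and consequent. The components of $B\wedge C$ and of $B\vee C$ are $B$ and $C$. Simple formulas have none.
\end{definition}

Every compound formula is therefore a conjunction, a disjunction or a conditional. We measure formulas by the weight that is called degree in~\cite{BPP}:
\[
w(p^i)=0,\qquad w(B\circ C)=w(B)+w(C)+1,\qquad w(B^c)=w(B^i)+2 .
\]
Since $w(\neg B^i)=w(B^i)+1$, a formula always weighs more than its components.

\section{Strong ecumenical semantics}\label{sec:sem}

\begin{definition}[Strong validity \cite{BPP}]\label{def:val}
Let $p$ range over $\Atb$.
\begin{enumerate}
\item $\vDash_S p^i$ iff $\vdash_S p$.
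\item $\vDash_S p^c$ iff $p\nvdash_T\bot$ for all $T\supseteq S$.
\item For $B\notin\Atb$: $\vDash_S B^c$ iff $B^i\nvDash_T\bot$ for all $T\supseteq S$.
\item $\vDash_S B\wedge C$ iff $\vDash_S B$ and $\vDash_S C$.
\item $\vDash_S B\to C$ iff $B\vDash_S C$.
\item $\vDash_S B\vee C$ iff, for all $T\supseteq S$ and all $p$, if $B\vDash_T p^i$ and $C\vDash_T p^i$ then $\vDash_T p^i$.
\item For $\Gamma\neq\emptyset$: $\Gamma\vDash_S A$ iff $\vDash_T A$ for every $T\supseteq S$ such that $\vDash_T G$ for all $G\in\Gamma$.
\item $\Gamma\vDash A$ iff $\Gamma\vDash_S A$ for all $S$.
\end{enumerate}
\end{definition}

We say that $S$ \emph{validates} $B$ when $\vDash_S B$. No base validates $\bot$, and $\Gamma\vDash A$ holds just when every base that validates all of $\Gamma$ validates $A$. Both $\vDash_S B$ and $B\vDash_S C$ are \emph{monotonic}, that is, they pass from $S$ to its extensions. Indeed, deductions survive in extensions, Clause~4 preserves monotonicity, and Clauses 2, 3, 5, 6 and~7 quantify over all extensions.

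\begin{lemma}\label{lem:atomic}
For $p,q\in\Atb$, we have $p^i\vDash_S q^i$ iff $p\vdash_S q$ or $p\vdash_S\bot$.
\end{lemma}

\begin{proof}
($\Leftarrow$) Let $T\supseteq S$ derive $p$. Composing deductions gives $\vdash_T q$ or $\vdash_T\bot$, and the latter is impossible.

($\Rightarrow$) Add the axiom $p$ to $S$. The resulting set of rules either derives $\bot$, or is an extension of $S$ validating $p^i$ and hence derives $q$. In the deduction so obtained, replace each use of the added axiom by the open assumption $p$.
\end{proof}

\begin{lemma}\label{lem:cond}
If $D$ is a conditional with antecedent $D_1$ and consequent $D_2$, then $\vDash_S D$ iff $D_1\vDash_S D_2$.
\end{lemma}

\begin{proof}
For an implication this is Clause~5, so let $D=B^c$. By Lemma~\ref{lem:atomic}, $p\vdash_T\bot$ iff $p^i\vDash_T\bot$. Hence Clauses 2 and~3 both say that $\vDash_S B^c$ iff no extension of $S$ validates $\neg B^i$. As no base validates $\bot$, this is equivalent to $\neg B^i\vDash_S\bot$.
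\end{proof}

\section{The ecumenical proof system}\label{sec:nd}

Figure~\ref{fig:ne} lists the rules of $\NE$. Further open assumptions are allowed above every premise. We write $\Gamma\vdash_{\NE}A$ if some deduction of $A$ has all its open assumptions in $\Gamma$.

\begin{figure}[ht]
\[
\infer[\wedge\text{-int}]{B_1\wedge B_2}{B_1 & B_2}
\qquad
\infer[\wedge\text{-elim}]{B_j}{B_1\wedge B_2}
\qquad
\infer[\bot\text{-elim}]{B}{\bot}
\]
\[
\infer[\vee\text{-int}]{B_1\vee B_2}{B_j}
\qquad
\infer[\vee\text{-elim}]{D}{B\vee C & \deduce{D}{[B]} & \deduce{D}{[C]}}
\]
\[
\infer[\to\text{-int}]{B\to C}{\deduce{C}{[B]}}
\qquad
\infer[\to\text{-elim}]{C}{B\to C & B}
\qquad
\infer[c\text{-int}]{B^c}{\deduce{\bot}{[\neg B^i]}}
\qquad
\infer[c\text{-elim}]{\bot}{B^c & \neg B^i}
\]
\caption{The rules of $\NE$.}\label{fig:ne}
\end{figure}

The last line of the figure gives all conditionals the same two rules. A conditional is introduced by deducing its consequent from its antecedent, and together with its antecedent it yields its consequent.

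\subsection{Soundness}

\begin{lemma}\label{lem:or}
If $\vDash_S B\vee C$, $B\vDash_S D$ and $C\vDash_S D$, then $\vDash_S D$.
\end{lemma}

\begin{proof}
We use induction on $w(D)$, for all $S$ at once. For simple $D$, apply Clause~6 with $T=S$. For compound $D$, note that
\[
\text{if $T\supseteq S$, $\ w(E)<w(D)$ and $D\vDash_T E$, then $\vDash_T E$.} \tag{$*$}
\]
Indeed, in this situation we have $\vDash_T B\vee C$, $B\vDash_T E$ and $C\vDash_T E$, so the induction hypothesis applies to $E$.
\begin{enumerate}
\item $D=D_1\wedge D_2$. Since $D\vDash_S D_j$ for $j=1,2$, $(*)$ gives $\vDash_S D_1$ and $\vDash_S D_2$.
\item $D$ is a conditional with antecedent $D_1$ and consequent $D_2$. If $T\supseteq S$ validates $D_1$, then $D\vDash_T D_2$ by monotonicity and Lemma~\ref{lem:cond}, so $\vDash_T D_2$ by $(*)$. Thus $D_1\vDash_S D_2$, that is, $\vDash_S D$.
\item $D=D_1\vee D_2$. If $T\supseteq S$, $D_1\vDash_T p^i$ and $D_2\vDash_T p^i$, then $D\vDash_T p^i$ by monotonicity and Clause~6, so $\vDash_T p^i$ by $(*)$. Thus $\vDash_S D$. \qedhere
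\end{enumerate}
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash_{\NE}A$, then $\Gamma\vDash A$.
\end{theorem}

\begin{proof}
We show by induction on deductions that a base $S$ validating the open assumptions validates the conclusion. This is trivial for a lone assumption. Otherwise consider a premise $C$ of the last rule. The induction hypothesis gives $\vDash_S C$ if the rule discharges nothing above $C$. With monotonicity, it gives $B\vDash_S C$ if the rule discharges $B$ there. The conclusion now follows by Clause~4 for the conjunction rules, by Lemma~\ref{lem:cond} for the rules for conditionals, by Clause~6 and monotonicity for $\vee$-int, and by Lemma~\ref{lem:or} for $\vee$-elim. The case of $\bot$-elim cannot arise, since $S$ does not validate $\bot$.
\end{proof}

\subsection{Completeness}

Fix $\Gamma$ and $A$. Let $\Gamma^\star$ be the closure of $\Gamma\cup\{A,\bot\}$ under components.

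\begin{definition}[Enough atoms]\label{def:enough}
The pair $(\Gamma,A)$ \emph{leaves enough atoms} if there is an injection $\alpha$ from the compound members of $\Gamma^\star$ into $\{q\in\At : q^i\notin\Gamma^\star\}$.
\end{definition}

This holds whenever $\Gamma$ is finite, and more generally whenever infinitely many atoms occur in neither $\Gamma$ nor $A$. It is exactly the assumption made in~\cite{BPP}, whose proof begins by choosing such a map.

Given $\alpha$, we pad $\Gamma^\star$ with the atoms that are left over:
\[
F=\Gamma^\star\cup\{q^i : q\in\At \text{ is not a value of }\alpha\}.
\]
The \emph{name} $\nm{B}$ of $B\in F$ is $p$ if $B=p^i$, and $\alpha(B)$ if $B$ is compound. Then $F$ is closed under components, $\nm{\bot}=\bot$, and $B\mapsto\nm{B}$ is a bijection from $F$ onto $\Atb$.

Take all instances of rules of $\NE$ whose premises, conclusion and discharged assumptions lie in $F$, and add each $G\in\Gamma$ as an axiom. Let $\N$ be this set of rules, with every formula replaced by its name. As naming is a bijection, a deduction in $\N$ is just a deduction in $\NE$ written in names, with the axioms standing for open assumptions from $\Gamma$. So, for $B\in F$,
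\begin{equation}\label{eq:read}
\vdash_{\N}\nm{B}\quad\text{implies}\quad\Gamma\vdash_{\NE}B .
\end{equation}
Since $F$ is closed under components, $\N$ contains the introduction and elimination rules for the name of each compound member of $F$. Since naming is onto, $\bot$-elim and $\vee$-elim are available with any basic sentence as conclusion.

\begin{lemma}\label{lem:sim}
For every $D\in F$ and every base $S\supseteq\N$, we have $\vDash_S D$ iff $\vdash_S\nm{D}$.
\end{lemma}

\begin{proof}
Say that a formula $B$ \emph{matches} $b\in\Atb$ if $\vDash_S B$ is equivalent to $\vdash_S b$ for all bases $S\supseteq\N$. By Clause~1, $q^i$ matches $q$ for every $q\in\Atb$. If $B$ matches $b$ and $C$ matches $c$, then for all bases $S\supseteq\N$,
\begin{equation}\label{eq:hyp}
B\vDash_S C\quad\text{iff}\quad b^i\vDash_S c^i\quad\text{iff}\quad b\vdash_S c .
\end{equation}
The first equivalence is Clause~7. The second is Lemma~\ref{lem:atomic}, because $b\vdash_S\bot$ implies $b\vdash_S c$ by $\bot$-elim.

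We show by induction on $w(D)$ that each $D\in F$ matches $\nm{D}$. Simple formulas have just been dealt with.
\begin{enumerate}
\item $D=B\wedge C$. By the induction hypothesis, $\vDash_S D$ iff $\vdash_S\nm{B}$ and $\vdash_S\nm{C}$. By the rules for $\nm{D}$, this holds iff $\vdash_S\nm{D}$.
\item $D$ is a conditional with antecedent $B$ and consequent $C$. By Lemma~\ref{lem:cond}, the induction hypothesis and~\eqref{eq:hyp}, $\vDash_S D$ iff $\nm{B}\vdash_S\nm{C}$. By the rules for $\nm{D}$, this holds iff $\vdash_S\nm{D}$.
\item $D=B\vee C$. By the induction hypothesis and~\eqref{eq:hyp}, $\vDash_S D$ says that, for all $T\supseteq S$ and $q\in\Atb$,
\[
\nm{B}\vdash_T q\ \text{ and }\ \nm{C}\vdash_T q\quad\text{imply}\quad\vdash_T q .
\]
This follows from $\vdash_S\nm{D}$ by $\vee$-elim. Conversely, taking $T=S$ and $q=\nm{D}$, it yields $\vdash_S\nm{D}$ by $\vee$-int. \qedhere
\end{enumerate}
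\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Gamma$ be finite or, more generally, let $(\Gamma,A)$ leave enough atoms. If $\Gamma\vDash A$, then $\Gamma\vdash_{\NE}A$.
\end{theorem}

\begin{proof}
Suppose $\Gamma\nvdash_{\NE}A$. Then $\Gamma\nvdash_{\NE}\bot$, because of $\bot$-elim. By~\eqref{eq:read}, $\N$ derives neither $\bot$ nor $\nm{A}$. In particular $\N$ is a base. It derives $\nm{G}$ for each $G\in\Gamma$, so by Lemma~\ref{lem:sim} it validates all of $\Gamma$ but not $A$. Hence $\Gamma\nvDash A$.
\end{proof}

\subsection{On infinite sets of premises}

The proof is now finished. We add an example, because completeness is stated in~\cite{BPP} with no explicit condition on $\Gamma$. The example shows that the statement is false if it is read as covering all infinite sets.

\begin{proposition}\label{prop:sharp}
Fix $p\in\At$, and let $\Gamma=\{p^c\to p^i\}\cup\{q^i : q\in\At,\ q\neq p\}$ and $A=p^i\vee\neg p^i$. Then $\Gamma\vDash A$ but $\Gamma\nvdash_{\NE}A$.
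\end{proposition}

\begin{proof}
Let $S$ validate $\Gamma$. Take $T\supseteq S$ and $r\in\Atb$ with $p^i\vDash_T r^i$ and $\neg p^i\vDash_T r^i$. We must show $\vDash_T r^i$. If $r\notin\{p,\bot\}$, then $r^i\in\Gamma$ and we are done. If $r=\bot$, the first hypothesis says that $\vDash_T\neg p^i$, and the second then gives $\vDash_T r^i$. If $r=p$, any extension of $T$ validating $\neg p^i$ would validate $p^i$, and hence $\bot$. So $\neg p^i\vDash_T\bot$, which is $\vDash_T p^c$ by Lemma~\ref{lem:cond}. Since $T$ validates $p^c\to p^i$, we get $\vDash_T p^i$.

For underivability, read each $B^c$ as $\neg\neg B^i$. Deductions in $\NE$ then become intuitionistic deductions, and so preserve forcing in Kripke models. Take a root with two incomparable successors. Let $p$ hold at just one of the successors, and let every other atom hold everywhere. Then $\neg\neg p$ is forced only where $p$ is, so the root forces $\Gamma$. It forces neither $p$ nor $\neg p$.
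\end{proof}

By Theorem~\ref{thm:complete}, no finite subset of this $\Gamma$ entails $A$. Strong ecumenical consequence is therefore not compact.

\section{Conclusion}

Completeness of $\NE$ comes down to one lemma on adding an axiom to a base, the reading of classical formulas as conditionals, and one induction with three cases. At no point does it use the consistency of the calculus. The rule $\bot$-elim alone ensures that the simulation base is consistent whenever there is an inference to refute.

It would be interesting to know how far this extends to other calculi with $\bot$-elim that are interpreted over consistent bases, such as the one in~\cite{BWP}. The weak semantics of~\cite{BPP} is a different matter. It is not monotonic, and the present argument says nothing about finding a proof system for it.

\end{document}
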